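\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\title{A short proof of the uniform asymptotics\\ for the Kleitman--West problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_r(n,m)$ be the largest number of edges induced by $m$ vertices of the Johnson graph $J(n,r)$. Zeng recently determined $M_r(n,m)$ asymptotically for fixed $r$, uniformly in $m$. We give a short, self-contained proof. The key inequality for dense families follows from Cauchy--Schwarz. All other sizes reduce to the dense case by grouping the members of a shifted family according to their smallest elements. The proof also improves the relative error from $o(1)$ to $O(n^{-1/(r+1)})$.
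\end{abstract}

\section{Introduction}

Two $r$-sets are \emph{adjacent} if they share exactly $r-1$ elements. Let $A(\cF)$ be the number of unordered adjacent pairs in a family $\cF$. The Kleitman--West problem asks for
\[
M_r(n,m)=\max\Bigl\{A(\cF):\ \cF\subseteq\tbinom{[n]}r,\ |\cF|=m\Bigr\}.
\]
For an integer $j\ge1$, and for $0\le p\le1$ and $x\ge0$, put
\[
F_j(p)=\max\bigl\{p^{1+1/j},\ 2p-1+(1-p)^{1+1/j}\bigr\},\qquad
G_j(x)=\lfloor x\rfloor+F_j(x-\lfloor x\rfloor),
\]
and define
\[
B_j(m)=\frac{n^{j+1}}{2(j-1)!}\,G_j\Bigl(\frac{j!\,m}{n^j}\Bigr),\qquad
P_r(n,m)=\sum_{j=1}^rB_j(m)-\frac{r(r-1)}4mn-\frac m2 .
\]
Throughout, $r\ge2$ is fixed and implied constants depend only on $r$.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all $2\le m\le\binom nr$, we have $P_r(n,m)>0$ and
\[
\frac{M_r(n,m)}{P_r(n,m)}=1+O\bigl(n^{-1/(r+1)}\bigr).
\]
In particular, $\max_{2\le m\le\binom nr}|M_r(n,m)/P_r(n,m)-1|\to0$ as $n\to\infty$.
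\end{theorem}

\paragraph{Previous results.}
Ahlswede and Katona \cite{AK} solved the case $r=2$ exactly, and Nikiforov \cite{Nik} derived from their result an asymptotically sharp closed-form bound. Harper \cite{Har} introduced a continuous version of the problem, whose three-dimensional case was treated by Ahlswede and Cai \cite{AC06}. Das, Gan and Sudakov \cite{DGS} determined $M_r(n,m)$ for $m=O(n)$ and large $n$. The formula $P_r$ and the last sentence of Theorem~\ref{thm:main} are due to Zeng \cite[Theorem~1.1]{Zeng}, whose proof is the only one we know.

\paragraph{What is new.}
We simplify both halves of Zeng's proof.
\begin{enumerate}
\item \emph{Dense families.} The key step is a one-dimensional inequality, Lemma~\ref{lem:key} below. In \cite[Section~2]{Zeng} it is obtained by solving a variational problem over probability measures, through compactness and several perturbations of a minimizer. We prove it directly by computing one integral in two ways. We then apply it on $[n]^j$ itself, with no passage to continuous downsets. This gives a bound with no error term (Proposition~\ref{prop:dense}), which for graphs is the upper bound of \cite[Theorem~2]{Nik}.

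\item \emph{Sparse families.} In \cite[Section~4]{Zeng} these need an entropy inequality, a two-parameter extraction of high-codegree sets, and separate arguments at the linear scale and between scales. A subsequence argument then gives uniformity. We replace all of this by one counting argument (Proposition~\ref{prop:upper}), valid for every $m$. It also yields the explicit rate in Theorem~\ref{thm:main}.
\end{enumerate}
From \cite{Zeng} we keep the statement of Lemma~\ref{lem:key} and the properties of the function $h_j$ on which it rests, the induction on slices, the use of convexity to combine parts, and the lower-bound construction. Shifting goes back to Erd\H os, Ko and Rado \cite{EKR} and was applied to this problem in \cite{Har,AC99}. No result from these papers is assumed below.

\paragraph{Two observations.}
If $\cF$ is $j$-uniform and $d(S)$ is the number of its members containing the $(j-1)$-set $S$, then
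\begin{equation}\label{eq:codeg}
\sum_S d(S)^2=2A(\cF)+j|\cF|.
\end{equation}
Also, deleting a common subset from all members of a family preserves its size and its number of adjacent pairs.

\section{The functions $B_j$}

Put $h_j(x)=x-G_j(x)$. This function has period $1$, and on $[0,1]$ it equals $\min\{\phi(x),\phi(1-x)\}$, where $\phi(x)=x-x^{1+1/j}$. So on $[0,1]$ it is concave, symmetric about $1/2$, and zero at both ends. The quotient $\phi(x)/(x(1-x))=(1-x^{1/j})/(1-x)$ is nonincreasing on $(0,1)$, because $x^{1/j}$ is concave. Hence
\begin{equation}\label{eq:h}
h_j(x)=y\,(1-y^{1/j}),\qquad\text{where } y=\max\{x,1-x\},\quad 0\le x\le1 .
\end{equation}

\begin{lemma}\label{lem:B}
For $1\le j\le r$ and $m,m'\ge0$:
\begin{enumerate}
\item[(a)] $B_j(m)+B_j(m')\le B_j(m+m')$;
\item[(b)] $B_j(m)=\frac j2mn+O(n^{j+1})$ and $B_j(m)=\frac{j-1}2mn+O(m^2/n^{j-1})$;
\item[(c)] $B_j(m)\ge mn/4$ if $m\ge n/2$.
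\end{enumerate}
\end{lemma}

\begin{proof}
With $x=j!\,m/n^j$ we have $B_j(m)=\frac j2mn-\frac{n^{j+1}}{2(j-1)!}h_j(x)$.

(a) We need $h_j(x+x')\le h_j(x)+h_j(x')$, and by periodicity we may assume $x,x'\in[0,1]$. If $x+x'\le1$, this follows from concavity and $h_j(0)=0$. Otherwise apply that case to $1-x$ and $1-x'$, and use $h_j(2-x-x')=h_j(x+x'-1)=h_j(x+x')$.

(b) The first estimate holds because $h_j$ is bounded. For the second, \eqref{eq:h} gives $h_j(x)=x/j+O(x^2)$ for $x\le1/2$, and boundedness extends this to all $x\ge0$.

(c) It suffices that $h_j(x)\le x/2$. For $j\ge2$, concavity and $h_j'(0)=1/j$ give $h_j(x)\le x/j$ on $[0,1]$, and hence for all $x\ge0$. For $j=1$ we have $h_1(x)\le1/4\le x/2$.
\end{proof}

\section{The dense bound}

\begin{lemma}\label{lem:key}
Let $j\ge1$, and let $X,X'$ be independent, identically distributed random variables in $[0,1]$. If $\frac12\E|X-X'|\le\gamma$ and $\E h_j(X)\le\gamma$, then $h_{j+1}(\E X)\le\gamma$.
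\end{lemma}

\begin{proof}
Put $\psi(t)=1-(1+t)^{-1/j}$. On $(0,1]$ the ratio $\psi(t)/t$ is nonincreasing, since $\psi$ is concave and $\psi(0)=0$. The ratio $\psi(t)/\sqrt t$ is nondecreasing there, since Bernoulli's inequality gives
\[
\psi(t)/\psi'(t)=j(1+t)\bigl((1+t)^{1/j}-1\bigr)\le(1+t)t\le2t .
\]
Using the first fact when $t\le\tau$ and the second when $t\ge\tau$, we get
\begin{equation}\label{eq:psi}
\psi(\tau)\min\{t,\sqrt{\tau t}\}\le\tau\,\psi(t)\qquad(0\le t,\tau\le1).
\end{equation}

Let $p=\E X$, $q=\max\{p,1-p\}$, and $u(s)=\Prob(X>s)-p$ for $0\le s\le1$. Then $\int_0^1u=0$ and $|u|\le q$, so $\int_0^1u^2=q^2\tau$ for some $\tau\in[0,1]$. We compute this integral in two ways.

First, $\int_0^1\Prob(X>s)^2\,ds=\E\min\{X,X'\}=p-\frac12\E|X-X'|$. Hence $q^2\tau\ge p-p^2-\gamma=q-q^2-\gamma$, that is,
\begin{equation}\label{eq:first}
1-\gamma/q\le q(1+\tau).
\end{equation}

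Second, $q^2\tau=\int_0^1u(s)\,\Prob(X>s)\,ds=\E\,\Phi(X)$, where
\[
\Phi(x)=\int_0^xu(s)\,ds=-\int_x^1u(s)\,ds=\int_0^1(\mathbf 1_{s<x}-x)\,u(s)\,ds .
\]
Given $x\in[0,1]$, put $y=\max\{x,1-x\}$ and $t=(1-y)/y\in[0,1]$, so that $h_j(x)=y\psi(t)$ by \eqref{eq:h}. The first two formulas for $\Phi$ give $\Phi(x)\le q(1-y)=qyt$. The third, with Cauchy--Schwarz, gives $\Phi(x)\le q\sqrt{\tau x(1-x)}=qy\sqrt{\tau t}$. So by \eqref{eq:psi},
\[
\psi(\tau)\,\Phi(x)\le q\tau\,h_j(x).
\]
Taking expectations gives $q^2\tau\psi(\tau)\le q\tau\gamma$. Thus $\psi(\tau)\le\gamma/q$ (trivially so if $\tau=0$), that is,
\begin{equation}\label{eq:second}
1-\gamma/q\le(1+\tau)^{-1/j}.
\end{equation}

Let $a$ and $b$ be the right sides of \eqref{eq:first} and \eqref{eq:second}. Then $\min\{a,b\}\le(ab^j)^{1/(j+1)}=q^{1/(j+1)}$. Therefore $\gamma\ge q(1-q^{1/(j+1)})=h_{j+1}(p)$.
\end{proof}

\begin{proposition}\label{prop:dense}
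For all $n\ge j\ge1$ and $0\le m\le\binom nj$, we have $M_j(n,m)\le B_j(m)-jm/2$.
\end{proposition}

\begin{proof}
Call $D\subseteq[n]^j$ \emph{symmetric} if it is invariant under permutations of the coordinates, and write $\mu$ for the uniform probability measure in any dimension. Let $z\in[n]^j$ be uniform, and obtain $z'$ by replacing one specified coordinate of $z$ with an independent uniform element of $[n]$. For symmetric $D$, the quantity
\[
\gamma(D)=\Prob(z\in D,\ z'\notin D)=\tfrac12\,\Prob\bigl(\mathbf 1_D(z)\ne\mathbf 1_D(z')\bigr)
\]
does not depend on which coordinate is specified. We show by induction on $j$ that
\begin{equation}\label{eq:iso}
\gamma(D)\ge h_j(\mu(D)).
\end{equation}

For $j=1$ both sides equal $\mu(D)(1-\mu(D))$. Now let $D\subseteq[n]^{j+1}$ be symmetric. Its slices $D_v=\{w\in[n]^j:(w,v)\in D\}$ are symmetric too. Let $v,v'\in[n]$ be independent and uniform, and put $X=\mu(D_v)$ and $X'=\mu(D_{v'})$. Computing $\gamma(D)$ with the first coordinate and with the last coordinate gives, respectively,
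\[
\gamma(D)=\E\,\gamma(D_v)\ge\E h_j(X),\qquad
\gamma(D)=\tfrac12\E\,\mu(D_v\mathbin{\triangle}D_{v'})\ge\tfrac12\E|X-X'| .
\]
Since $\E X=\mu(D)$, Lemma~\ref{lem:key} completes the induction.

Given $\cF\subseteq\binom{[n]}j$ of size $m$, let $D$ consist of all orderings of its members, so that $\mu(D)=j!\,m/n^j$. By \eqref{eq:iso},
\[
\frac{(j-1)!}{n^{j+1}}\sum_Sd(S)^2=\Prob(z,z'\in D)=\mu(D)-\gamma(D)\le G_j\Bigl(\frac{j!\,m}{n^j}\Bigr).
\]
By \eqref{eq:codeg}, this says that $2A(\cF)+jm\le2B_j(m)$.
\end{proof}

\section{The upper bound for every size}

\begin{proposition}\label{prop:upper}
For $1\le j\le r$ and $1\le m\le\binom nr$, we have $M_r(n,m)\le B_j(m)+O\bigl(m^{1+1/(j+1)}\bigr)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dense} we may assume $j<r$. Among the families attaining $M_r(n,m)$, choose $\cF$ to minimize $\sum_{E\in\cF}\sum_{v\in E}v$. We write $+$ and $-$ for adding and removing one element.

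\emph{The family is shifted:} if $a<b$, $E\in\cF$, $b\in E$ and $a\notin E$, then $E-b+a\in\cF$. To see this, fix $a<b$ and replace every such $E$ by $E-b+a$, unless the latter is already in $\cF$. This does not change $d(S)$ when $S$ contains both or neither of $a,b$. The other $(r-1)$-sets form pairs $R+a$, $R+b$ with $a,b\notin R$. For such a pair and $c\in\{a,b\}$, let
\[
N_c=\{v\notin R+a+b:\ R+c+v\in\cF\}.
\]
The operation turns $(N_a,N_b)$ into $(N_a\cup N_b,\,N_a\cap N_b)$ and does not affect whether $R+a+b$ is a member. So $d(R+a)$ and $d(R+b)$ keep their sum, and their maximum does not decrease. By \eqref{eq:codeg}, $A(\cF)$ does not decrease. The choice of $\cF$ now shows that nothing was replaced.

Define the \emph{core} of a member to be the set of its $r-j$ smallest elements.

\emph{Pairs with the same core.} Suppose that $m_T$ members have core $T$. Deleting $T$ from them leaves a $j$-uniform family. By Proposition~\ref{prop:dense} and Lemma~\ref{lem:B}(a), the number of adjacent pairs with equal cores is at most $\sum_TB_j(m_T)\le B_j(m)$.

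\emph{Pairs with different cores.} Let $k$ be the largest element of any core, and consider adjacent members $S+a$ and $S+b$ with $a<b$. If $a>k$, then neither $a$ nor $b$ lies in a core, so both cores consist of the $r-j$ smallest elements of $S$. A pair with different cores is therefore determined by a member $S+b$, one of its elements $b$, and a number $a\le k$. There are at most $mrk$ such pairs.

To bound $k$, take a member $E$ whose core contains $k$. Its $j+1$ largest elements are all at least $k$. Since $\cF$ is shifted, we can replace them, one at a time, by any $j+1$ of the $k-r+j$ elements of $[k]\setminus E$ without leaving $\cF$. Hence $\binom{k-r+j}{j+1}\le m$, and so $k=O(m^{1/(j+1)})$.
\end{proof}

\section{The lower bound}

From now on $n$ is sufficiently large in terms of $r$, and $L=n^{r/(r+1)}$.

\begin{proposition}\label{prop:lower}
If $1\le j\le r$, $0\le m\le\binom nr$ and $m\le Ln^j$, then $M_r(n,m)\ge B_j(m)-O(n^j+m^2/n^j)$.
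\end{proposition}

\begin{proof}
Write $j!\,m/n^j=\ell+p$ with $\ell$ an integer and $0\le p<1$. Put $s=\ell+r$, so that $s=O(L)=o(n)$, and let $W=[n]\setminus[s]$. For each $\alpha\in[0,1]$ there is a family $\cH_\alpha\subseteq\binom Wj$ with
\begin{equation}\label{eq:H}
|\cH_\alpha|=\frac{\alpha n^j}{j!}+O(sn^{j-1}),\qquad
A(\cH_\alpha)=\frac{n^{j+1}}{2(j-1)!}F_j(\alpha)+O(sn^j).
\end{equation}
Indeed, let $\cK_\alpha$ consist of all $j$-subsets of a set of $v=\lfloor\alpha^{1/j}|W|\rfloor=\alpha^{1/j}n+O(s)$ points of $W$. It has $\binom vj$ members and $\frac12j(v-j)\binom vj$ adjacent pairs, so it satisfies \eqref{eq:H} with $\alpha^{1+1/j}$ in place of $F_j(\alpha)$. Every member of $\binom Wj$ is adjacent to $j(|W|-j)$ others, so for every $\cK\subseteq\binom Wj$,
\[
A\Bigl(\tbinom Wj\setminus\cK\Bigr)=A(\cK)+\tfrac12j(|W|-j)\Bigl(\tbinom{|W|}j-2|\cK|\Bigr).
\]
Thus $\binom Wj\setminus\cK_{1-\alpha}$ satisfies \eqref{eq:H} with $(1-\alpha)^{1+1/j}+2\alpha-1$ in place of $F_j(\alpha)$. One of these two families serves as $\cH_\alpha$.

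Choose $\ell+1$ distinct $(r-j)$-subsets of $[s]$. This is possible also for $j=r$, because then $r!\,m<n^r$ and $\ell=0$. Take $\ell$ copies of $\cH_1$ and one copy of $\cH_p$, assign a different chosen subset to each copy, and adjoin it to every member of that copy. The resulting $r$-uniform families are disjoint. By \eqref{eq:H} and $F_j(1)=1$, their union has $m+O(s^2n^{j-1})$ members and at least $B_j(m)-O(s^2n^j)$ adjacent pairs.

Add or delete members to make the size exactly $m$. Each change loses at most $rn$ adjacent pairs, so $M_r(n,m)\ge B_j(m)-O(s^2n^j)$. Finally, $s^2n^j=O(n^j+m^2/n^j)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $1\le j\le r$. Apply the first estimate of Lemma~\ref{lem:B}(b) to $B_i$ for $i<j$, and the second for $j<i\le r$. The main terms add up to $\frac12(1+2+\dots+(r-1))mn=\frac{r(r-1)}4mn$. Hence
\begin{equation}\label{eq:P}
P_r(n,m)=B_j(m)-\frac m2+\sum_{1\le i<j}O(n^{i+1})+\sum_{j<i\le r}O(m^2/n^{i-1}).
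\end{equation}

Suppose first that $2\le m\le n/2$. Taking $m$ sets with a common $(r-1)$-subset shows that $M_r(n,m)=\binom m2$. Since $B_1(m)=m^2/2$, equation \eqref{eq:P} with $j=1$ gives
\[
P_r(n,m)=\tbinom m2+O(m^2/n)=\bigl(1+O(1/n)\bigr)\tbinom m2 .
\]

Now suppose that $m>n/2$. Then $L\le m<n^r=L^{r+1}$, so $L^j\le m<L^{j+1}$ for some $1\le j\le r$. Since $n^{j/(j+1)}\le L\le n$, we have
\[
m^{1/(j+1)}\le L,\qquad m/n^j\le L,\qquad n^j\le L^{j+1}\le mL .
\]
So Propositions~\ref{prop:upper} and~\ref{prop:lower} and equation \eqref{eq:P} give
\[
M_r(n,m)=B_j(m)+O(mL),\qquad P_r(n,m)=B_j(m)+O(mL).
\]
By Lemma~\ref{lem:B}(c), $B_j(m)\ge mn/4$. Hence both quantities equal $(1+O(L/n))B_j(m)$, and $L/n=n^{-1/(r+1)}$. \qed

\begin{thebibliography}{9}

\bibitem{AC99}
R.~Ahlswede and N.~Cai, A counterexample to Kleitman's conjecture concerning an edge-isoperimetric problem, \emph{Combin. Probab. Comput.} 8 (1999), 301--305.

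\bibitem{AC06}
R.~Ahlswede and N.~Cai, Appendix: On edge-isoperimetric theorems for uniform hypergraphs, in \emph{General Theory of Information Transfer and Combinatorics}, Lecture Notes in Comput. Sci. 4123, Springer, 2006.

\bibitem{AK}
R.~Ahlswede and G.~O.~H.~Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{DGS}
S.~Das, W.~Gan and B.~Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

\bibitem{EKR}
P.~Erd\H os, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} (2) 12 (1961), 313--320.

\bibitem{Har}
L.~H.~Harper, On a problem of Kleitman and West, \emph{Discrete Math.} 93 (1991), 169--182.

\bibitem{Nik}
V.~Nikiforov, The sum of the squares of degrees: sharp asymptotics, \emph{Discrete Math.} 307 (2007), 3187--3193; preprint arXiv:math/0608660.

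\bibitem{Zeng}
J.~Zeng, Uniform asymptotics for the Kleitman--West problem, arXiv:2611.05162 (2026).

\end{thebibliography}

\end{document}
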